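\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[Simulated annealing from one monotone quantity]{Simulated annealing in $\R^d$:\\ a short proof from one monotone quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournier and Tardif proved that continuous-time simulated annealing in $\R^d$, with a coercive potential and a logarithmic schedule above the critical height, succeeds as soon as one Gibbs measure is finite. We give a short, self-contained proof, including non-explosion. It rests on one monotone quantity for the backward Kolmogorov equation and does not use the convergence theorem for compact spaces. The same proof covers all monotone schedules that satisfy an integral condition of Hajek type, in particular arbitrarily slow ones.
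\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $U\in C^2(\R^d)$ satisfy
\begin{equation}\label{U}
\min U=0,\qquad \lim_{|x|\to\infty}U(x)=\infty,\qquad
\int_{\R^d}e^{-\alpha_0U(x)}\dd x<\infty\quad\text{for some }\alpha_0>0 .
\end{equation}
The critical height of $U$ is
\[
c_*=\sup_{x,y\in\R^d}\ \inf_{p}\ \Big[\max_{s\in[0,1]}U(p(s))-U(x)-U(y)\Big]\ \ge 0,
\]
where $p$ runs over the continuous paths from $x$ to $y$. We assume $c_*<\infty$. Given a Brownian motion $W$ and a schedule $\beta$, the annealing process solves
\begin{equation}\label{sde}
X_t=x_0+W_t-\frac12\int_0^t\beta_s\nabla U(X_s)\dd s .
\end{equation}
Since $\nabla U$ is locally Lipschitz, there is a pathwise unique solution up to an explosion time $\zeta$.

\begin{thm}\label{main}
Assume \eqref{U}. Let $\beta:[0,\infty)\to[0,\infty)$ be $C^1$ and nondecreasing, with $\beta_t\to\infty$ and
\begin{equation}\label{hajek}
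\int_0^\infty e^{-c\beta_t}\dd t=\infty\qquad\text{for some }c>c_* .
\end{equation}
Then for every $x_0\in\R^d$, we have $\zeta=\infty$ a.s., and $U(X_t)\to0$ in probability as $t\to\infty$.
\end{thm}

The schedule $\beta_t=c^{-1}\log(e^{c\beta_0}+t)$ with $c>c_*$ and $\beta_0>0$ satisfies \eqref{hajek}, because $e^{-c\beta_t}=(e^{c\beta_0}+t)^{-1}$. For this schedule and $U\in C^\infty$, Theorem~\ref{main} is exactly the main theorem of Fournier and Tardif \cite[Theorem~1]{FT}.

\subsection*{Previous results}
On finite state spaces, Hajek \cite{Haj} characterized success by a divergence condition of the type \eqref{hajek}. On compact manifolds, Holley, Kusuoka and Stroock \cite{HKS} proved success for logarithmic schedules with $c>c_*$; see also \cite{HS}. In $\R^d$, the results of Chiang, Hwang and Sheu \cite{CHS}, Royer \cite{Roy}, Miclo \cite{Mic}, Zitt \cite{Zit}, and Fournier, Monmarch\'e and Tardif \cite{FMT} all impose conditions on the derivatives of $U$ at infinity. So do the finer asymptotics recently obtained by Wang and Zhu \cite{WZ}.

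Fournier and Tardif \cite{FT} replaced such conditions by \eqref{U}. To my knowledge, theirs is the only proof at this generality; the kinetic analogue of Journel and Monmarch\'e \cite{JM} follows the same strategy. That proof has five parts:
\begin{enumerate}
\item a quantitative regularization of the law at a random time;
\item an entropy estimate, showing that the process keeps returning to a compact set;
\item a reduction to tori, where the spectral gap estimate and the convergence theorem of \cite{HKS} are invoked;
\item a trapping estimate, uniform in the starting time, iterated along successive excursions;
\item a separate proof of non-explosion.
\end{enumerate}
As its authors point out, it breaks down when $\beta_t\ll\log t$.

\subsection*{What is new}
The main contribution is the proof. For a solution $w$ of the backward equation with $|w|\le1$ and any level $K>0$, the quantity
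\[
\int_{\R^d}\big(w_t^2-\one_{\{U>K\}}\big)\,e^{\beta_t(K-U)}\dd x
\]
is nondecreasing in $t$ once $\beta_t\ge\alpha_0$. The reason is that the term produced by cooling has a sign:
\begin{equation}\label{sign}
\big(w_t^2-\one_{\{U>K\}}\big)(K-U)\ge0 .
\end{equation}
We use this with a small $K$ to bound the mean of the failure probability, and with a large $K$ to bound its variance. With a spatial weight, it also gives non-explosion in a few lines. Parts (1)--(4) above are not needed at all. The only other estimate is an elementary Poincar\'e inequality on $\{U\le K\}$, which we prove. No result on annealing is quoted. The extension to all schedules satisfying \eqref{hajek} needs no extra argument.

The supporting techniques are classical. Weighted $L^2$ estimates for non-explosion go back to Gaffney \cite{Gaf}, and also appear in \cite{Gri} and in the appendix of \cite{FT}. Lemma~\ref{poinc} is a crude form of the path argument of \cite{HS,HKS}. Using boundedness to make do with a local Poincar\'e inequality is the idea behind weak Poincar\'e inequalities \cite{RW}, which were applied to annealing in \cite{Zit}. The differential inequality in Step~2 of Section~\ref{conv} is in the manner of Nash \cite{Nash}.

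\section{Notation and two textbook facts}

Integrals without a differential are Lebesgue integrals in space, over $\R^d$ unless otherwise indicated. We write $\PR_{t,x}$ for the law of the process started from $X_t=x$. Fix $\eta\in C_c^\infty(B(0,1);[0,1])$ equal to $1$ near $0$, and put $\eta_n(x)=\eta(x/n)$.

A \emph{solution on $[0,T]$} is a function $(t,x)\mapsto w_t(x)$ on $[0,T]\times\R^d$ that is $C^{1,2}$ on $[0,T)\times\R^d$, satisfies there the backward equation
\begin{equation}\label{back}
\partial_tw_t+\tfrac12\Delta w_t-\tfrac12\beta_t\nabla U\cdot\nabla w_t=0,
\end{equation}
and has $w_t\to w_T$ pointwise as $t\uparrow T$. The following facts are local, so they need no growth condition.

\medskip\noindent
\textbf{(F1)} \emph{If $\varphi\in C^\infty(\R^d;[0,1])$, then $u_t(x)=\E_{t,x}[\varphi(X_T);\,\zeta>T]$ is a solution on $[0,T]$.}

\smallskip
We recall why. Set $\beta_t=\beta_0$ for $t<0$. The coefficients of \eqref{back} are Lipschitz on $[-1,T]\times\overline{B(0,n)}$. Hence \eqref{back} has a classical solution $u^n$ on this cylinder with terminal value $\eta_n\varphi$ and zero lateral values \cite[Ch.~3, Thm.~7]{Fri}. By It\^o's formula,
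\[
u^n_t(x)=\E_{t,x}\big[(\eta_n\varphi)(X_T);\ X\text{ stays in }B(0,n)\text{ during }[t,T]\big],
\]
so $0\le u^n\le1$ and $u^n\to u$ pointwise. The interior Schauder estimates \cite[Ch.~3, Thm.~5]{Fri} bound the local H\"older norms of $u^n,\partial_tu^n,\nabla u^n,\nabla^2u^n$ in $(-1,T)\times\R^d$, uniformly for large $n$. By Arzel\`a--Ascoli, $u$ solves \eqref{back} classically. Finally, $u_t(x)\to\varphi(x)$ as $t\uparrow T$, because the drift is bounded near $x$.

\medskip\noindent
\textbf{(F2)} \emph{If $t>0$ and $\zeta>t$ a.s., then the law of $X_t$ is absolutely continuous.}

\smallskip
Indeed, until it leaves $B(0,n)$, the process coincides with a diffusion with bounded drift. Apply Girsanov's theorem to that diffusion and let $n\to\infty$.

\section{The monotone quantity}

For a level $K>0$, a weight $\chi\in C^1(\R^d)$ and a solution $w$, put
\[
g_t=e^{\beta_t(K-U)},\qquad F_t(w)=\int\chi^2\big(w_t^2-\one_{\{U>K\}}\big)g_t .
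\]

\begin{lem}\label{key}
Let $w$ be a solution on $[0,T]$ with $|w|\le1$, and let $0\le s\le t\le T$. If $\int(\chi^2+|\nabla\chi|^2)e^{-\beta_sU}<\infty$, then
\begin{equation}\label{energy}
F_s(w)+\int_s^t\Big(\int|\nabla(\chi w_r)|^2g_r\Big)\dd r\ \le\ F_t(w)+\int_s^t\Big(\int w_r^2\,|\nabla\chi|^2g_r\Big)\dd r .
\end{equation}
\end{lem}

\begin{proof}
First let $\chi$ have compact support. Equation \eqref{back} reads $2g_r\partial_rw_r=-\operatorname{div}(g_r\nabla w_r)$, and $\partial_rg_r=\beta_r'(K-U)g_r$. By \eqref{sign}, $\beta'_r\ge0$ and an integration by parts, for $r<T$,
\begin{align*}
\frac{\mathrm d}{\mathrm dr}F_r(w)
&=-\int\chi^2w_r\operatorname{div}(g_r\nabla w_r)+\beta_r'\int\chi^2\big(w_r^2-\one_{\{U>K\}}\big)(K-U)g_r\\
&\ge\int\nabla(\chi^2w_r)\cdot\nabla w_r\;g_r
=\int\big(|\nabla(\chi w_r)|^2-w_r^2|\nabla\chi|^2\big)g_r .
\end{align*}
Since $r\mapsto F_r(w)$ is continuous on $[0,T]$, integrating gives \eqref{energy}.

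For general $\chi$, apply this to $\chi_n=\eta_n\chi$. We have $\chi_n\to\chi$ and $\nabla\chi_n\to\nabla\chi$ pointwise. Moreover $\chi_n^2+|\nabla\chi_n|^2\le C(\chi^2+|\nabla\chi|^2)$ with $C$ independent of $n$, and $g_r\le e^{K\beta_T}e^{-\beta_sU}$ for $r\in[s,T]$. Let $n\to\infty$, using Fatou's lemma for the second term on the left of \eqref{energy} and dominated convergence for the other three terms.
\end{proof}

\begin{proof}[Proof of non-explosion]
Fix $T>0$. By (F1) with $\varphi=1$, the function $w_t(x)=\PR_{t,x}(\zeta\le T)=1-u_t(x)$ is a solution with $w_T=0$. Take $\chi(x)=\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\chi|\le\chi$. The function $y(s)=\int\chi^2w_s^2g_s$ is bounded on $[0,T]$. Since $F_T(w)\le0$ and $g_s\le g_0$ on $\{U>K\}$, Lemma~\ref{key} gives
\[
y(s)\le\int_{\{U>K\}}\chi^2g_0+\int_s^Ty(r)\dd r,\qquad 0\le s\le T .
\]
Apply Gronwall's lemma and divide by $e^{K\beta_0}$:
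\[
\int\chi^2w_0^2\,e^{-\beta_0U}\le e^T\int_{\{U>K\}}\chi^2e^{-\beta_0U}.
\]
The right side tends to $0$ as $K\to\infty$, so the continuous function $w_0$ vanishes everywhere. As $T$ is arbitrary, $\zeta=\infty$ a.s.
\end{proof}

\section{A local Poincar\'e inequality}

This is the only place where the definition of $c_*$ is used.

\begin{lem}\label{poinc}
Let $K>0$ and $\gamma>c_*$. There is $C>0$ such that for all $b\ge0$ and all $h\in C^1(\R^d;[0,1])$,
\[
\min_{a\in[0,1]}\int_{\{U\le K\}}(h-a)^2e^{-bU}\le Ce^{\gamma b}\int|\nabla h|^2e^{-bU}.
\]
\end{lem}

\begin{proof}
Put $I=e^{\gamma b}\int|\nabla h|^2e^{-bU}$. After a translation, $U(0)=0$. Fix a ball $B_0=B(0,r_0)$ on which $U\le\gamma$, and let $a$ be the Lebesgue average of $h$ over $B_0$. The classical Poincar\'e inequality on $B_0$, with constant $C_0$, gives
\begin{equation}\label{ball}
\int_{B_0}(h-a)^2\le C_0\int_{B_0}|\nabla h|^2\le C_0I .
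\end{equation}

Let $x\in\R^d$. Since $\gamma>c_*$, there is a path $p$ from $0$ to $x$ along which $U<U(x)+\gamma$. By polygonal approximation we may take $p$ Lipschitz, with constant $\ell$. By uniform continuity, there is $r\in(0,r_0]$ such that
\[
U(p(s)+z)\le U(x+z)+\gamma\qquad\text{for all }s\in[0,1],\ |z|<r .
\]
For $|z|<r$, the Cauchy--Schwarz inequality along the translated path $p+z$ yields
\[
\big(h(x+z)-h(z)\big)^2e^{-bU(x+z)}\le\ell^2e^{\gamma b}\int_0^1\big(|\nabla h|^2e^{-bU}\big)(p(s)+z)\dd s .
\]
The integral of the right side over $|z|<r$ is at most $\ell^2I$. Together with \eqref{ball} and $e^{-bU}\le1$, this gives
\[
\int_{B(x,r)}(h-a)^2e^{-bU}\le2(\ell^2+C_0)I .
\]
Here $r$ and $\ell$ depend on $x$, but not on $b$ or $h$. Finitely many such balls cover the compact set $\{U\le K\}$, and we sum over them.
\end{proof}

\section{Proof of convergence}\label{conv}

Fix $\e>0$, and fix $t_0>0$ with $\beta_{t_0}\ge\alpha_0$. For $t\ge t_0$, let $\mu_t$ be the probability measure with density proportional to $e^{-\beta_tU}$. It satisfies
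\begin{equation}\label{gibbs}
\mu_t(U>\e)\le\frac{e^{-(\beta_t-\alpha_0)\e}\int e^{-\alpha_0U}}{e^{-\beta_t\e/2}\operatorname{Vol}\{U<\e/2\}}\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
From now on $\chi=1$, which Lemma~\ref{key} allows at times $\ge t_0$. For every level $K$ and every solution $w$ on $[0,T]$ with $|w|\le1$, the lemma shows that
\begin{equation}\label{mono}
F_t(w)=\big[\mu_t(w_t^2)-\mu_t(U>K)\big]\int g_t\qquad\text{is nondecreasing in }t\in[t_0,T].
\end{equation}

Choose a smooth $\varphi$ with $\one_{\{U\ge2\e\}}\le\varphi\le\one_{\{U>\e\}}$. Let $t_0\le S<T$, and put
\[
v_t(x)=\E_{t,x}[\varphi(X_T)],\qquad m_t=\mu_t(v_t)\in[0,1].
\]
Both depend on $T$. By (F1) and non-explosion, $v-a$ is a solution with $|v-a|\le1$ for every $a\in[0,1]$.

\medskip\noindent
\emph{Step 1: the mean at time $S$.} Take $K=\e$. Then $F_T(v)\le0$, because $\varphi^2\le\one_{\{U>\e\}}$. By \eqref{mono}, $F_S(v)\le0$, and therefore
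\begin{equation}\label{mean}
m_S^2\le\mu_S(v_S^2)\le\mu_S(U>\e).
\end{equation}

\medskip\noindent
\emph{Step 2: the variance at time $S$.} Now let $K>0$ be arbitrary. Since the mean minimizes the mean square deviation, we may set
\[
\Phi(t)=F_t(v-m_t)=\min_{a\in[0,1]}F_t(v-a),\qquad t\in[S,T].
\]
We claim that, for fixed $S$ and $K$,
\begin{equation}\label{var}
\limsup_{T\to\infty}\Phi(S)\le0 .
\end{equation}
Put $D(t)=\int|\nabla v_t|^2g_t$. For fixed $t\in[S,T]$, Lemma~\ref{key} applied to $v-a$ with the constant $a=m_t$ gives
\[
\Phi(t)\ \ge\ F_S(v-m_t)+\int_S^tD(r)\dd r\ \ge\ \Phi(S)+\int_S^tD(r)\dd r\ =:\ Y(t).
\]
In particular $D$ is integrable on $[S,T]$, so $Y$ is absolutely continuous with $Y'=D$ a.e.

On the other hand, $F_t(v-a)\le\int_{\{U\le K\}}(v_t-a)^2g_t$ for $a\in[0,1]$, because the integrand of $F_t$ is nonpositive on $\{U>K\}$. Fix $\gamma\in(c_*,c)$ and let $M=\operatorname{Vol}\{U\le K\}$. Lemma~\ref{poinc} and the bound $g_t\le e^{K\beta_t}$ give, respectively,
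\[
\Phi(t)\le Ce^{\gamma\beta_t}D(t)\qquad\text{and}\qquad\Phi(t)\le Me^{K\beta_t}.
\]
Suppose $\Phi(S)>0$, so that $0<\Phi(S)\le Y\le\Phi$ on $[S,T]$. With $\theta=(c-\gamma)/K$, the two bounds yield
\[
Y(t)^{1+\theta}\le\Phi(t)\,\Phi(t)^\theta\le CM^\theta e^{c\beta_t}\,Y'(t)\qquad\text{for a.e. }t\in[S,T].
\]
Hence
\[
\int_S^Te^{-c\beta_t}\dd t\le CM^\theta\int_S^T\frac{Y'(t)}{Y(t)^{1+\theta}}\dd t\le\frac{CM^\theta}{\theta\,\Phi(S)^\theta}.
\]
The constants $C,M,\theta$ do not depend on $T$, and the left side tends to infinity with $T$ by \eqref{hajek}. This proves \eqref{var}.

\medskip\noindent
\emph{Step 3: back to time $t_0$.} By \eqref{mono}, $F_{t_0}(v-m_S)\le F_S(v-m_S)=\Phi(S)$. Divide by $\int g_{t_0}$, which does not depend on $T$, and use \eqref{var}:
\[
\limsup_{T\to\infty}\mu_{t_0}\big((v_{t_0}-m_S)^2\big)\le\mu_{t_0}(U>K).
\]
By \eqref{mean} and the Cauchy--Schwarz inequality,
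\[
\limsup_{T\to\infty}\mu_{t_0}(v_{t_0})\le\mu_S(U>\e)^{1/2}+\mu_{t_0}(U>K)^{1/2}.
\]
The left side depends on neither $S$ nor $K$. Letting $S,K\to\infty$ and using \eqref{gibbs}, we get $\mu_{t_0}(v_{t_0})\to0$ as $T\to\infty$.

By (F2), the law of $X_{t_0}$ has a density $\rho$ with respect to $\mu_{t_0}$. By the Markov property and $0\le v\le1$, for every $N>0$,
\[
\PR\big(U(X_T)\ge2\e\big)\le\E[\varphi(X_T)]=\mu_{t_0}(\rho\,v_{t_0})\le N\mu_{t_0}(v_{t_0})+\mu_{t_0}\big(\rho\,\one_{\{\rho>N\}}\big).
\]
Let $T\to\infty$ and then $N\to\infty$. This shows that $\PR(U(X_T)\ge2\e)\to0$. Since $\e>0$ is arbitrary, Theorem~\ref{main} is proved. \qed

\end{document}
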